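\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\esssupp}{ess\,supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{Szeg\H{o} asymptotics for matrix-valued measures\\
via the F. and M. Riesz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

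\begin{document}
\maketitle

\begin{abstract}
Consider a matrix-valued measure that satisfies Szeg\H{o}'s condition on an
interval and has a Blaschke sequence of mass points off it. We give a short proof
of Kozhan's theorem \cite{K} on the asymptotics of its orthonormal polynomials,
on and off the interval, with an arbitrary singular part.

The proof takes a weak limit of the rescaled polynomials and identifies it by
means of one explicit test function. It uses no sum rule, no extremal problem and
no approximation of the weight. The case of the Damanik--Killip--Simon sum rule
\cite{DKS} on which the original proof rests becomes a corollary.

\medskip
\noindent\emph{Keywords:} matrix orthogonal polynomials, Szeg\H{o} asymptotics,
Blaschke--Potapov products.
\end{abstract}

\section{Introduction}

Let $\mu$ be a compactly supported measure on $\bbR$ whose values are positive
semi-definite $l\times l$ matrices and whose total mass is the identity $\one$.
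For this or any other such measure, on the line or on the unit circle $\bbT$, and
for $l\times l$ matrix functions $\varphi,\psi$, we write
\[
\ip{\varphi,\psi}_\mu=\int\varphi^*\,d\mu\,\psi,\qquad
\ip{\varphi}_\mu=\ip{\varphi,\varphi}_\mu^{1/2}.
\]
Let $d\mu=f(x)\,dx+d\mu_s$ be the Lebesgue decomposition. Denote by $E_k$ the
distinct mass points outside $[-2,2]$, finite or infinite in number, and put
$w_k=\mu(\{E_k\})$. These masses are part of $\mu_s$. Our hypotheses are
\begin{gather}
\esssupp\mu=[-2,2],\label{ess}\\
\int_{-2}^2\frac{\log\det f(x)}{\sqrt{4-x^2}}\,dx>-\infty,\label{szego}\\
\sum_k(|E_k|-2)^{1/2}<\infty.\label{blaschke}
\end{gather}
By \eqref{szego}, $f>0$ almost everywhere on $[-2,2]$. Hence there are matrix
polynomials $p_n(x)=\kappa_nx^n+\cdots$, with $\kappa_n$ invertible and
$p_0=\one$, such that $\ip{p_n,p_j}_\mu=\delta_{nj}\one$.

Szeg\H{o} asymptotics is the convergence of $z^np_n(z+z^{-1})$ in the unit disk
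$\bbD$. For $l=1$ it goes back to Szeg\H{o} \cite{Sz}, and
Peherstorfer--Yuditskii \cite{PY} were the first to allow infinitely many mass
points. For matrix measures it was proved by Aptekarev--Nikishin \cite{AN} with
finitely many mass points, and by Kozhan \cite{K} under
\eqref{ess}--\eqref{blaschke}. We reprove Kozhan's result as Theorem~\ref{main}
below.

The proof in \cite{K}, the only one we know in this generality, first finds
$\lim\kappa_n$. A residue computation bounds $\kappa_n$ from above. That the
bound is attained is deduced from the matrix $C_0$ sum rule of \cite{DKS}, a
substantial theorem based on step-by-step sum rules and semicontinuity of the
entropy. The direct scalar proofs also match an upper and a lower bound for
$\kappa_n$. They obtain the lower one from nearly extremal polynomials, built from
a family of approximations to the Szeg\H{o} function. See \cite{PY}, and also
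Nazarov--Volberg--Yuditskii \cite{NVY}, who use a theorem of Koosis to treat
arbitrary Blaschke sequences outside the circle.

Here neither sharp bound is needed. A weak limit point of $z^np_n(z+z^{-1})$ has
the form $Lg$, where $L$ is the expected limit and $g\in H^2$. Orthogonality and
the F. and M. Riesz theorem show that $g^*\in H^2$ as well. So $g$ is constant,
and evaluation at $0$ gives $g=\one$. The saving comes from the fact that
orthogonality is tested only on the functions $z^jF$, for one fixed $F$ that need
not be close to $L$. It is enough that $L^{-1}F$ be outer, and this lets us choose
$F$ independently of $f$ and of the singular part on $[-2,2]$.

Several ingredients are borrowed. The function $L$ and the recursive choice of its
Blaschke--Potapov factors come from \cite{K}; we prove again what we need about
them. Smoothing a Blaschke product by a factor vanishing at $\pm1$ is an idea of
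\cite{PY}, and truncated Taylor series serve as trial polynomials in
\cite{PY,NVY}. The closing expansion of a square is Szeg\H{o}'s argument, as
adapted in \cite{PY,K}. The link between Szeg\H{o}'s theorem on the circle and
the F. and M. Riesz theorem is classical; see \cite{HL}. Our contribution is the
identification of the weak limit, which replaces the two bounds.

Section 2 lists the tools, Section 3 defines $L$ and states the theorem, and
Section 4 proves it.

\section{Preliminaries}

\textbf{2.1. Matrix OPRL.}
We recall some terminology from \cite{DPS}. The block Jacobi matrix $J$ represents
multiplication by $x$ in the basis $p_n$. Its blocks above the diagonal are
$A_n=\ip{p_{n-1},xp_n}_\mu$. Since $A_n^*=\kappa_n^{-1}\kappa_{n-1}$,
\begin{equation}\label{kappa}
A_1\cdots A_n=(\kappa_n^*)^{-1}.
\end{equation}
Every other orthonormal system for $\mu$ has the form
\begin{equation}\label{equiv}
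\widetilde p_n=p_n\sigma_{n+1},\qquad \sigma_n\text{ unitary},\quad\sigma_1=\one,
\end{equation}
and its Jacobi matrix $\widetilde J$ is said to be equivalent to $J$. By polar
decomposition, exactly one system has $\kappa_n>0$ for all $n$. Its Jacobi matrix
is said to be of type $2$.

\bigskip
\noindent\textbf{2.2. The Matrix Product.}
For a finite positive matrix measure $\rho$, the scalar product
$\tr\ip{\varphi,\psi}_\rho$ defines a Hilbert space $L^2(\rho)$ of matrix
functions (see \cite[\S1.2]{DPS}). For $\varphi,\psi\in L^2(\rho)$ the entries of
$\varphi^*d\rho\,\psi$ are finite complex measures, and the Cauchy--Schwarz
inequality gives, in the operator norm,
\begin{equation}\label{CS}
\|\ip{\varphi,\psi}_\rho\|\le\|\ip{\varphi}_\rho\|\,\|\ip{\psi}_\rho\|.
\end{equation}
In particular, the matrix product is weakly continuous in each argument
separately.

\bigskip
\noindent\textbf{2.3. Hardy Spaces and Outer Functions.}
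Let $dm=d\theta/2\pi$ on $\bbT$. A matrix function belongs to $H^p$ if its entries
do, and we identify it with its boundary values. A weakly convergent sequence in
$H^2$ converges uniformly on compact subsets of $\bbD$. We use three textbook
facts about scalar functions \cite[Chapters 2 and 3]{Du}.
\begin{itemize}
\item[(H1)] (F. Riesz) If $h\in H^2$, $b$ is a Blaschke product, and $h/b$ is
analytic in $\bbD$, then $h/b\in H^2$.
\item[(H2)] (Smirnov) If $h\in H^p$ for some $p>0$, $q$ is outer, and $h/q$ has
boundary values in $L^2(m)$, then $h/q\in H^2$.
\item[(H3)] (F. and M. Riesz) If a finite complex measure $\lambda$ on $\bbT$
satisfies $\int z^j\,d\lambda=0$ for all $j\ge1$, then $d\lambda=h\,dm$ with
$h\in H^1$.
\end{itemize}
The following classical factorization is needed to state the theorem.

\begin{lemma}[Wiener--Masani \cite{WM}; see \cite{DGK} for uniqueness]\label{WM}
If $w\ge\zero$ is an integrable matrix function on $\bbT$ and
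$\int\log\det w\,dm>-\infty$, then exactly one $G\in H^2$ satisfies
\begin{equation}\label{G}
G^*G=w\ \text{ a.e. on }\bbT,\qquad G(0)>0,\qquad
\log|\det G(0)|=\int\log|\det G|\,dm.
\end{equation}
\end{lemma}

The last condition says that $\det G$ is outer. In particular $G(z)$ is invertible
for every $z\in\bbD$.

\bigskip
\noindent\textbf{2.4. Blaschke--Potapov Products.}
Let $z_k$ be distinct points of $(-1,1)\setminus\{0\}$ with
$\sum_k(1-|z_k|)<\infty$. Given orthogonal projections $\Pi_k$ in $\bbC^l$, the
associated Blaschke--Potapov product is
\[
B=\beta_1\beta_2\cdots,\qquad \beta_k=b_k\Pi_k+(\one-\Pi_k),\qquad
b_k(z)=\frac{|z_k|}{z_k}\,\frac{z_k-z}{1-z_kz}.
\]
An empty product is $\one$. The factors are contractions in $\bbD$, and
$\sum_k\|\one-\beta_k\|\le\sum_k|1-b_k|$ converges locally uniformly. Hence so
does the product, and $\|B\|\le1$. Its determinant is the scalar Blaschke product
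$\prod_kb_k^{\rank\Pi_k}$. A contraction with unimodular determinant is unitary,
so $B$ is unitary a.e.\ on $\bbT$.

\begin{lemma}\label{BP}
Given subspaces $\cV_k\subset\bbC^l$, there is exactly one choice of the
projections for which
\begin{equation}\label{interp}
\ran B(z_k)=\ker\res_{z=z_k}B(z)^{-1}=\cV_k\quad\text{for all }k.
\end{equation}
This product has the following properties.
\begin{itemize}
\item[(a)] $\det B=\prod_kb_k^{\,l-\dim\cV_k}$.
\item[(b)] If $h\in H^2$ and $\ran h(z_k)\subset\cV_k$ for all $k$, then
$B^{-1}h\in H^2$.
\item[(c)] The Taylor coefficients of $(1-z^2)^2B(z)$ are absolutely summable.
\end{itemize}
\end{lemma}

\begin{proof}
For any choice of projections write $B=X_k\beta_kY_k$, with
$X_k=\beta_1\cdots\beta_{k-1}$ and $Y_k=\beta_{k+1}\beta_{k+2}\cdots$. The
determinants of $X_k$ and $Y_k$ do not vanish at $z_k$. So $B^{-1}$ has at most a
simple pole there, and
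\[
B(z_k)=X_k(z_k)(\one-\Pi_k)Y_k(z_k),\qquad
\res_{z=z_k}B^{-1}=\frac{Y_k(z_k)^{-1}\,\Pi_k\,X_k(z_k)^{-1}}{b_k'(z_k)}.
\]
The range of the first matrix and the kernel of the second both equal
$X_k(z_k)\ker\Pi_k$. Thus \eqref{interp} means $\ker\Pi_k=X_k(z_k)^{-1}\cV_k$.
This determines $\Pi_1,\Pi_2,\dots$ in turn, and gives (a).

In (b), the residues of $B^{-1}h=(\adj B)h/\det B$ vanish by \eqref{interp}, so
(H1) applies to each entry. Here $\adj$ denotes the adjugate matrix.

For (c), note that $|1-z|\le|1-az|+(1-a)\le2|1-az|$ when $0\le a<1$ and
$z\in\bbD$. Together with the same bound for $-z$, this gives
$|1-z^2|\le4|1-z_kz|$. By the product rule,
\[
|1-z^2|^2\,\|B'(z)\|\le|1-z^2|^2\sum_k\frac{1-z_k^2}{|1-z_kz|^2}
\le16\sum_k(1-z_k^2)<\infty.
\]
So $(1-z^2)^2B=\sum_jC_jz^j$ has a bounded derivative in $\bbD$. Therefore
$\sum_jj^2\|C_j\|^2<\infty$, and $\sum_j\|C_j\|<\infty$ by Cauchy--Schwarz.
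\end{proof}

\section{Construction of the limit function}

From now on $p_n$ is the type $2$ system, so that $\kappa_n>0$.

We transfer $\mu$ to the closed disk by $x=z+z^{-1}$. The restriction of $\mu$ to
$[-2,2]$ is the image of a unique measure $\nu$ on $\bbT$ that is invariant under
$z\mapsto\bar z$. Its Lebesgue decomposition is
\[
d\nu=w\,dm+d\nu_s,\qquad w(e^{i\theta})=2\pi|\sin\theta|\,f(2\cos\theta).
\]
Products with respect to $w\,dm$ will carry the index $w$. By \eqref{szego},
Lemma~\ref{WM} applies to $w$; let $G$ be the resulting function.

Define $z_k\in(-1,1)\setminus\{0\}$ by $z_k+z_k^{-1}=E_k$. Since
$|E_k|-2\ge(1-|z_k|)^2$, condition \eqref{blaschke} gives
$\sum_k(1-|z_k|)<\infty$. Let $B$ be the product of Lemma~\ref{BP} for the
subspaces $\cV_k=G(z_k)\ker w_k$, and put
\begin{equation}\label{L}
L(z)=\frac1{\sqrt2}\,G(z)^{-1}B(z)V.
\end{equation}
Here $V$ is the unique unitary matrix for which $L(0)>0$; it comes from the polar
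decomposition of the invertible matrix $G(0)^{-1}B(0)$. Since $B$ is unitary on
the circle,
\begin{equation}\label{half}
L^*wL=\tfrac12\one\quad\text{a.e. on }\bbT.
\end{equation}

\begin{theorem}[Kozhan {\cite[Theorem 2]{K}}]\label{main}
Suppose that \eqref{ess}--\eqref{blaschke} hold. Let
$\widetilde p_n=p_n\sigma_{n+1}$ be the orthonormal polynomials of a Jacobi matrix
equivalent to the one of type $2$, and suppose that $\sigma_n\to\sigma$. Then
\begin{gather}
z^n\widetilde p_n(z+z^{-1})\to L(z)\sigma
\quad\text{uniformly on compact subsets of }\bbD,\label{off}\\
\ip{\,\widetilde p_n(2\cos\theta)-\bigl(e^{-in\theta}L(e^{i\theta})
+e^{in\theta}L(e^{-i\theta})\bigr)\sigma\,}_w\to\zero,\label{on}\\
\ip{\widetilde p_n}_{\mu_s}\to\zero.\label{sing}
\end{gather}
The function $L$ is given by \eqref{L}, with $G$ the unique $H^2$ solution of
\eqref{G}, $B$ a Blaschke--Potapov product and $V$ unitary. It satisfies
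\begin{equation}\label{resL}
L(0)>0,\qquad \ker\res_{z=z_k}L(z)^{-1}=\ker w_k\quad\text{for all }k.
\end{equation}
\end{theorem}

\begin{remarks}
1. In the arXiv version of \cite{K}, the counterpart of \eqref{on} is printed with
a factor $1/\sqrt2$ in front of the bracket. This is a misprint, as that factor is
already contained in $L$. What is proved there, and restated in the second remark
after the theorem, is \eqref{on}. For example, the free Jacobi matrix has
$L(z)=(1-z^2)^{-1}$, and the bracket is exactly
$\sin((n+1)\theta)/\sin\theta=p_n(2\cos\theta)$.

\smallskip
2. The statement in \cite{K} also recalls a theorem of Ginzburg on outer functions
(see \cite[\S2.3]{K}). By that theorem, any $G$ as in \eqref{G} is a constant
unitary matrix times the multiplicative integral of
$\exp\{\frac{\zeta+z}{\zeta-z}M(\zeta)\,dm(\zeta)\}$ over $\bbT$, where $M$ is
Hermitian and integrable and $\tr M=\log|\det G|$. It applies to our $G$, which is
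the same function, and neither proof makes use of it.
\end{remarks}

Set $z=0$ in \eqref{off} and use \eqref{kappa}. Taking determinants with the help
of \eqref{G} and Lemma~\ref{BP}(a), we recover the case of the $C_0$ sum rule
\cite{DKS} that serves as an input in \cite{K}.

\begin{corollary}
Under \eqref{ess}--\eqref{blaschke}, the type $2$ parameters satisfy
$A_1\cdots A_n\to L(0)^{-1}$, and
\[
\lim_{n\to\infty}\sum_{j=1}^n\log|\det A_j|
=\frac12\int\log\det(2w)\,dm-\sum_k(\rank w_k)\log|z_k|.
\]
\end{corollary}

\section{Proof}

The residue of $L^{-1}$ at $z_k$ is $\sqrt2\,V^*(\res_{z_k}B^{-1})\,G(z_k)$, so
\eqref{resL} holds by construction. To prove the asymptotics, introduce the
polynomials
\[
u_n(z)=z^np_n(z+z^{-1}),\qquad u_n(0)=\kappa_n.
\]
The normalization $\ip{p_n}_\mu=\one$ gives
\begin{equation}\label{apriori}
\|\ip{u_n}_\nu\|\le1,\qquad \|w_k^{1/2}u_n(z_k)\|\le|z_k|^n.
\end{equation}
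Orthogonality enters only through the next lemma.

\begin{lemma}\label{orth}
Let $F(z)=\sum_{j\ge0}F_jz^j$ satisfy $\sum_j\|F_j\|<\infty$ and $w_kF(z_k)=\zero$
for all $k$. Then
\[
2\ip{u_n,F}_\nu=\kappa_n^{-1}F(0)+o(1).
\]
\end{lemma}

\begin{proof}
For $n\ge1$ let $S_n(z)=\sum_{j\le n}F_jz^j$. The formula
\[
Q_n(z+z^{-1})=z^{-n}S_n(z)+z^nS_n(z^{-1})=\sum_{j\le n}F_j\,(z^{j-n}+z^{n-j})
\]
defines a polynomial $Q_n(x)=F(0)x^n+\cdots$. The difference
$Q_n-p_n\kappa_n^{-1}F(0)$ has degree less than $n$, so it is orthogonal to $p_n$.
Using the symmetry of $\nu$, we get
\begin{equation}\label{exact}
\kappa_n^{-1}F(0)=\ip{p_n,Q_n}_\mu
=2\ip{u_n,S_n}_\nu+\sum_kp_n(E_k)^*w_kQ_n(E_k).
\end{equation}
Since $S_n\to F$ uniformly on $\bbT$, we have $\ip{u_n,S_n-F}_\nu\to\zero$ by
\eqref{CS} and \eqref{apriori}.

In the last sum of \eqref{exact}, the condition $w_kF(z_k)=\zero$ allows us to
replace $Q_n(E_k)$ by
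\[
Q_n(E_k)-z_k^{-n}F(z_k)=\sum_{j\le n}F_jz_k^{n-j}-\sum_{j>n}F_jz_k^{j-n}.
\]
This matrix has norm at most $r_{n,k}=\sum_j\|F_j\|\,|z_k|^{|n-j|}$. By
\eqref{CS}, the sum over $k$ therefore has norm at most
$\bigl(\sum_k\|w_k\|\,r_{n,k}^2\bigr)^{1/2}$. Now $r_{n,k}\le\sum_j\|F_j\|$, and
$r_{n,k}\to0$ as $n\to\infty$ for each $k$. Since
$\sum_k\|w_k\|\le\tr\mu(\bbR)=l$, dominated convergence finishes the proof.
\end{proof}

We now choose the test function. Let $\widehat B$ be the product of
Lemma~\ref{BP} for the subspaces $\ker w_k$, and put
\[
F=(1-z^2)^2\,\widehat B,\qquad \Omega=L^{-1}F=\sqrt2\,V^*B^{-1}GF.
\]
By \eqref{interp} and Lemma~\ref{BP}(c), all the functions $z^jF$, $j\ge0$, satisfy
the hypotheses of Lemma~\ref{orth}. Since $\ran G(z_k)F(z_k)=\cV_k$,
Lemma~\ref{BP}(b) applies to $GF$. Since $\dim\cV_k=\dim\ker w_k$,
Lemma~\ref{BP}(a) gives $\det\widehat B=\det B$. Thus, with a constant $c\ne0$,
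\begin{equation}\label{outer}
\Omega\in H^2,\qquad \det\Omega=c\,(1-z^2)^{2l}\det G\ \text{ is outer}.
\end{equation}

\begin{lemma}\label{weak}
$Gu_n\to GL$ weakly in $H^2$.
\end{lemma}

\begin{proof}
By \eqref{apriori}, every subsequence of $u_n$ has a further subsequence that
converges weakly in $L^2(\nu)$. It suffices to prove the claim along such a
subsequence; call its limit $u$.

Multiplication by $G$ is a contraction from $L^2(\nu)$ to $L^2(\one\,dm)$, and
$Gu_n\in H^2$. So $h=Gu$ belongs to $H^2$, and $Gu_n\to h$ weakly in $H^2$ and
pointwise in $\bbD$. The second inequality in \eqref{apriori} gives
$w_kG(z_k)^{-1}h(z_k)=\zero$, that is, $\ran h(z_k)\subset\cV_k$. By
Lemma~\ref{BP}(b), the function $g=\sqrt2\,V^*B^{-1}h$ is in $H^2$. In terms of
$g$,
\[
h=GLg,\qquad u=Lg\quad m\text{-a.e.},\qquad
\kappa_n\to\kappa:=L(0)g(0)\ge\zero.
\]
We must show that $g=\one$.

Apply Lemma~\ref{orth} to $z^jF$ and pass to the limit, after multiplying on the
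left by $\kappa_n$ in the case $j=0$. The result is
\[
\int z^j\,u^*\,d\nu\,F=\zero\quad(j\ge1),\qquad
2\kappa\int u^*\,d\nu\,F=F(0).
\]
By (H3), $2u^*d\nu\,F=K\,dm$ for some $K\in H^1$, and then $\kappa K(0)=F(0)$.
Comparing absolutely continuous parts and using \eqref{half},
\begin{equation}\label{key}
K=2u^*wF=2g^*L^*wL\,\Omega=g^*\Omega\quad\text{a.e. on }\bbT.
\end{equation}
Thus the $L^2$ function $g^*$ is the boundary value of $K(\adj\Omega)/\det\Omega$.
By \eqref{outer}, the numerator is in $H^{2/(l+1)}$ and the denominator is outer.
So $g^*\in H^2$ by (H2). Since $g\in H^2$ too, $g$ is constant.

Consequently $K=g^*\Omega$ throughout $\bbD$, and at the origin
\[
L(0)\,\Omega(0)=F(0)=\kappa K(0)=L(0)\,gg^*\,\Omega(0).
\]
Both $L(0)$ and $\Omega(0)$ are invertible, so $gg^*=\one$. Then
$\kappa^2=\kappa\kappa^*=L(0)^2$. Uniqueness of the positive square root gives
$\kappa=L(0)$, that is, $g=\one$.
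\end{proof}

Lemma~\ref{weak} implies that $u_n\to L$ uniformly on compact subsets of $\bbD$.
Multiplying on the right by $\sigma_{n+1}\to\sigma$, we obtain \eqref{off}.

For the asymptotics on the support, put $\Phi_n(z)=z^{-n}L(z)+z^nL(\bar z)$ for
$z\in\bbT$, and regard $p_n$ as the function $p_n(z+\bar z)$ on $\bbT$. The
symmetry $w(\bar z)=w(z)$, Lemma~\ref{weak} and \eqref{half} give
\[
\ip{p_n,\Phi_n}_w=2\ip{u_n,L}_w=2\int(Gu_n)^*GL\,dm\to\one.
\]
By the same symmetry and \eqref{half}, the function $L(z)^*w(z)L(\bar z)$ is
bounded, and the Riemann--Lebesgue lemma gives
\[
\ip{\Phi_n}_w^2=\one+2\real\int z^{2n}L(z)^*w(z)L(\bar z)\,dm\to\one,
\]
where $\real T=(T+T^*)/2$. Finally $\ip{p_n}_w^2+\ip{p_n}_{\mu_s}^2=\one$, and
therefore
\[
\ip{p_n-\Phi_n}_w^2+\ip{p_n}_{\mu_s}^2
=\one-2\real\ip{p_n,\Phi_n}_w+\ip{\Phi_n}_w^2\to\zero.
\]
Both terms on the left are positive semi-definite, so each tends to $\zero$. In
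view of \eqref{equiv}, the second yields \eqref{sing}. The first yields
\eqref{on}, because
\[
\widetilde p_n-\Phi_n\sigma=(p_n-\Phi_n)\sigma_{n+1}+\Phi_n(\sigma_{n+1}-\sigma)
\]
and $\ip{\Phi_n}_w$ is bounded. Theorem~\ref{main} is proved. \qed

\end{document}
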